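\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Risk}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}

\begin{document}

\title[Generic Convergence of Mean Field Training]{Mean Field Training of Two-layer ReLU-networks: Generic Convergence and Two Counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mean field gradient flow of a two-layer ReLU-network drives the population risk to its infimum for a dense $G_\delta$ set of initial parameter distributions. Unlike the theorems of Chizat--Bach and Wojtowytsch, this requires neither an assumption on the long time behavior of the flow nor a Morse--Sard condition. For arbitrary omni-directional initial conditions, on the other hand, we show that neither assumption can be removed in high dimension. In particular, a flow with full support can converge in Wasserstein distance to a measure which is not a minimizer.
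\end{abstract}

\maketitle

\section{Introduction}

The risk of an infinitely wide two-layer network is a convex function of its parameter distribution. Gradient descent moves this distribution by transport, and the risk is not convex along transport paths. Whether training reaches minimum Bayes risk is therefore a question about the dynamics.

The known general answers are conditional. Building on Chizat and Bach \cite{CB}, Wojtowytsch \cite[Theorem 3.5]{W} proved that the risk of a ReLU-network converges to its infimum if the initial distribution is omni-directional and
\begin{enumerate}
\item the velocity potential $\delta\Risk/\delta\pi$ has a unique limit as $t\to\infty$, and
\item this limit has the Morse--Sard property.
\end{enumerate}
Both conditions concern the unknown solution at infinite time. Whether the first holds in general and whether the second can be eliminated are posed as open questions in \cite[Section 5]{W}. We show that both conditions are superfluous for generic initial distributions, and that neither is superfluous for all omni-directional ones. Informally, our results are the following.

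\begin{theorem*}
Let $\pi_t$ be the $2$-Wasserstein gradient flow of the population risk $\Risk$ of a two-layer ReLU-network, under the regularity assumptions of \cite{W} on the data.
\begin{enumerate}
\item Let the loss be convex, $C^1$ and Lipschitz, or let it be the square loss with bounded data. In every dimension, $\Risk(\pi_t)\to\inf\Risk$ for a dense $G_\delta$ set of initial distributions. Any initial distribution can be moved into this set by redistributing an arbitrarily small fraction of its mass.
\item For the Huber loss in dimension $d\geq17$, there are data distributions and omni-directional initial distributions for which $\Risk(\pi_t)\not\to\inf\Risk$. One can arrange either that $\pi_t$ converges in $2$-Wasserstein distance, or that all limit points of the velocity potential have the Morse--Sard property.
\end{enumerate}
\end{theorem*}

The first part concerns the unmodified flow, without noise or regularization, and a minimizer need not exist. Genericity is meant in the sense of Baire. We do not decide whether a prescribed initial distribution, such as the uniform one, always belongs to the good set.

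To prove the first part, we add $n$ neurons of small total mass $\lambda$. By a degree argument, their initial directions can be chosen so that each neuron points in a prescribed direction at a prescribed time, although all neurons interact. We send them in groups, one group after another, to the directions used by an almost optimal network. As long as the risk is not almost minimal, a fixed fraction of the groups dissipate at least $K\lambda/n$ each, with $K$ as large as we please. This is more than the available risk.

In the counterexamples, one heavy neuron moves very slowly and tilts the potential felt by all others. The tilt drags light neurons out of the region in which they grow, along an arc of critical points of the kind discovered by Whitney, and releases them towards a region where they come to rest.

Section \ref{s:background} describes the setting, Section \ref{s:main} contains the results, and Section \ref{s:examples} illustrates them. Open questions are listed in Section \ref{s:conclusion}. The positive results are proved in Appendix \ref{a:proofs}, and the counterexamples are constructed in Appendix \ref{a:sard}.

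\subsection{Related Work}
The closest results are those of \cite{CB,W}. Conditional convergence theorems have since been obtained for deep networks \cite{NP} and, by Petit, Poon and Peyr\'e \cite{PPP}, for non-homogeneous activations and attention layers. The latter assume Wasserstein convergence together with regular value or non-degeneracy conditions. It is observed in \cite[Appendix B]{W} that Barron functions can violate the Morse--Sard property, but no flow is constructed there.

Results which do not presuppose convergence use additional structure. One can add diffusion \cite{MMN}, birth and death of neurons \cite{RJBV}, or a continual supply of new neurons \cite{WLLM}. Chizat \cite{C} treats regularized problems with non-degenerate sparse minimizers when positions move slowly compared to weights. Chizat, Colombo, Colombo and Fern\'andez-Real \cite{CCCF} prove local convergence with rates for ReLU-networks with uniform data on the sphere and regular targets. Lin and Rigollet \cite{LR} prove global convergence for a class of interaction energies minimized by the uniform measure. These results are stronger than ours in their own settings, but do not cover general targets for the flow considered here.

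Several of our tools have precedents. Exponential growth through homogeneity is the central mechanism of \cite{CB}. Topological arguments are used in \cite{CB,NP} to show that the support of a given solution stays spread out; we apply one to a family of solutions, observed at many different times. Smooth gradient flows with bounded trajectories of infinite length are classical \cite{PdM}, and the critical arc is due to Whitney \cite{Wh}.

\subsection{Notations and Terminology}
We write $\xi=(x,1)$ and $v=(w,b)$ for inputs and inner weights in $\R^{d+1}$, and call $u=v/|v|\in S^d$ the \emph{direction} of the neuron $\theta=(a,v)$. Functions on $S^d$ are identified with their positively one-homogeneous extensions, and $\nabla^S$ is the tangential gradient. The $L^2$-norm of a random variable $X$ is $\|X\|$.

\section{Background and Assumptions}\label{s:background}

\subsection{Activation, Loss and Data}
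We use the setting of \cite{W}. Let $\sigma(z)=\max\{z,0\}$ and $\Theta=\{(a,v):|a|<|v|\}$. For $\pi$ in the Wasserstein space $\mathcal P_2(\overline\Theta)$, set
\[
f_\pi(x)=\int a\,\sigma(v\cdot\xi)\,\d\pi,\qquad \Risk(\pi)=\int\ell(f_\pi(x),y)\,\d\P,\qquad N(\pi)=\int|\theta|^2\,\d\pi,
\]
and $\Risk^*=\inf\Risk$. Throughout, we assume the following.
\begin{itemize}
\item[(P)] The probability measure $\P$ on $\R^d\times\R$ has finite first moments, and $u\mapsto1_{\{u\cdot\xi>0\}}$ is Lipschitz from $S^d$ to $L^1(|\xi|\,\P)$.
\item[(L)] The loss $\ell\geq0$ is continuous, it is convex and $C^1$ in its first argument, and $\int\ell(0,y)\,\d\P<\infty$. Moreover, either (a) $\partial_1\ell$ is bounded, or (b) $\ell(f,y)=|f-y|^p/p$ with $1<p<\infty$ and $\P$ has compact support.
\end{itemize}
The remaining assumptions of \cite{W} on loss and data identify $\Risk^*$ with the minimum Bayes risk. We do not need them, but our counterexamples satisfy them.
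\begin{itemize}
\item[(B)] The functions $\sigma(v\cdot\xi)$ span a dense subspace of $L^1$ of the $x$-marginal of $\P$. The conditional loss $\alpha\mapsto\E[\ell(\alpha,y)\,|\,x]$ is coercive for almost every $x$ and has a minimizer $f^*(x)$ which is integrable in $x$.
\end{itemize}

\subsection{Wasserstein Gradient Flows}
The velocity potential $\delta\Risk/\delta\pi$ is
\[
g_\pi(a,v)=a\,h_\pi(v),\qquad h_\pi(v)=\int\rho_\pi\,\sigma(v\cdot\xi)\,\d\P,\qquad\rho_\pi=\partial_1\ell(f_\pi(x),y).
\]
For every $\pi_0\in\mathcal P_2(\overline\Theta)$ the gradient flow $\pi_t$ exists for all times. Writing $g_t=g_{\pi_t}$ and $h_t=h_{\pi_t}$, it is the law of the solution $X_t$ of $\dot\theta=-\nabla g_t(\theta)$ with $X_0\sim\pi_0$, and
\begin{equation}\label{eq:basic}
\frac{\d}{\d t}\Risk(\pi_t)=-\|\dot X_t\|^2,\qquad\frac{\d}{\d t}N(\pi_t)=-4\int\rho_{\pi_t}f_{\pi_t}\,\d\P,\qquad N(\pi_t)\leq2N(\pi_0)+2t\,\Risk(\pi_0);
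\end{equation}
see \cite[Section 3 and Appendix A]{W}. Along each trajectory, $|v|^2-a^2$ is conserved. In $\Theta$ we may write $a/|v|=\tanh s$, and then
\begin{equation}\label{eq:us}
\dot u=-\tanh(s)\,\nabla^Sh_t(u),\qquad\dot s=-h_t(u).
\end{equation}

Let $\mathcal K(R_0)$ be the closure of $\{h_\pi:\Risk(\pi)\leq R_0\}$ in $C^1(S^d)$. On this sublevel set, $\rho_\pi$ is bounded in $L^\infty$ in case (a) and in $L^{p/(p-1)}$ in case (b). By (P), the gradients $\nabla h_\pi(u)=\int\rho_\pi1_{\{u\cdot\xi>0\}}\xi\,\d\P$ are then uniformly bounded and uniformly H\"older continuous. Hence $\mathcal K(R_0)$ is compact.

\subsection{Initial Condition and Morse--Sard Property}
A measure is \emph{omni-directional} if it charges every non-empty open cone in $\Theta$. A flow satisfies the \emph{Morse--Sard condition} if, for every limit point $g$ of $g_t$ as $t\to\infty$, the critical values of $g$ on the unit sphere form a null set. Neither property is a standing assumption.

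\section{Evolution of the Parameter Distribution}\label{s:main}

\subsection{Stability and Dissipation}
We begin with continuous dependence on the initial condition.

\begin{lemma}\label{l:stability}
For all $N_0,T$ there is $C$ such that any two solutions with $\|X_0\|^2,\|X_0'\|^2\leq N_0$ satisfy $\|X_t-X_t'\|\leq C\|X_0-X_0'\|$ for $t\leq T$. Moreover, $\pi_0\mapsto\Risk(\pi_t)$ is continuous on $\mathcal P_2(\overline\Theta)$.
\end{lemma}

When the risk hardly decreases, the potential hardly changes. It is important that this holds even for very large second moments.

\begin{lemma}\label{l:slow}
For all $R_0,\tau,M,\eta>0$ there is $e_0>0$ with the following property. Let $0<e\leq e_0$ and $\Risk(\pi_0)\leq R_0$. If on an interval $I$ of length $2\tau$ the risk decreases by at most $e$ and $N(\pi_t)\leq M/e$, then $\|h_t-h_{t'}\|_{C^1(S^d)}\leq\eta$ for all $t,t'\in I$.
\end{lemma}

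In an almost constant potential, a neuron at which $h$ does not vanish grows exponentially, either forwards or backwards in time. Both alternatives dissipate risk, so we will not need to control the sign of its outer weight.

\begin{lemma}\label{l:action}
For all $R_0,c,K>0$ there are $\tau,\eta>0$ with the following property. Let $h_t\in\mathcal K(R_0)$ satisfy $\|h_t-h_0\|_{C^1}\leq\eta$ for $|t|\leq\tau$, and let $\theta(t)\in\Theta$ solve $\dot\theta=-\nabla(a\,h_t(v))$. If $|h_0(u(0))|\geq c$, then
\[
\int_{-\tau}^\tau|\dot\theta|^2\,\d t\geq K\,|\theta(0)|^2.
\]
\end{lemma}

\subsection{Main Results: Generic Initial Conditions}

\begin{proposition}\label{p:atoms}
For all $\eps,N_0>0$ and $\lambda\in(0,1]$ there are $n_0,C$ with the following property. Let $n\geq n_0$, and let $\mu$ be a non-negative measure on $\overline\Theta$ with mass $1-\lambda$ and second moment at most $N_0$. Then there are $u_1,\dots,u_n\in S^d$ such that the flow starting at
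\[
\pi_0=\mu+\frac\lambda n\sum_{k=1}^n\delta_{(0,u_k)}
\]
satisfies $\Risk(\pi_t)<\Risk^*+\eps$ for $t\geq Cn$.
\end{proposition}

Let $\mathcal D$ be the complete metric space of probability densities on $[-1,1]\times S^d$ with the $L^1$-distance.

\begin{theorem}\label{t:generic}
Assume (P) and (L), and let $\mathcal G$ be the set of $\pi_0\in\mathcal P_2(\overline\Theta)$ for which $\lim_{t\to\infty}\Risk(\pi_t)=\Risk^*$.
\begin{enumerate}
\item $\mathcal G$ is a dense $G_\delta$ subset of $\mathcal P_2(\overline\Theta)$.
\item For every $\mu\in\mathcal P_2(\overline\Theta)$ and $\lambda\in(0,1]$, the set $\{\nu\in\mathcal D:(1-\lambda)\mu+\lambda\nu\in\mathcal G\}$ is a dense $G_\delta$ subset of $\mathcal D$.
\end{enumerate}
\end{theorem}

In the setting of \cite[Theorem 3.6]{W}, it follows that the limit of the velocity potential is generically unique and equal to zero.

\subsection{Main Results: Omni-directional Initial Conditions}
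The set $\mathcal G$ need not contain all omni-directional measures.

\begin{theorem}\label{t:counter}
Let $d\geq17$ and let $\ell$ be the Huber loss, equal to $\frac12|f-y|^2$ for $|f-y|\leq1$ and to $|f-y|-\frac12$ otherwise. There are a data distribution satisfying (P), (L), (B) and a measure $\pi_0\in\mathcal P_2(\overline\Theta)$ with $\spt\pi_0=\overline\Theta$ such that
\[
\sup_{t\geq0}N(\pi_t)<\infty\qquad\text{and}\qquad\lim_{t\to\infty}\Risk(\pi_t)>\Risk^*.
\]
They can be chosen to have either one of the following properties.
\begin{enumerate}
\item $\pi_t$ converges in $2$-Wasserstein distance, and $g_t$ converges locally uniformly, together with its gradient, to a non-zero limit.
\item The Morse--Sard condition holds, and $g_t$ has more than one limit point.
\end{enumerate}
\end{theorem}

By (1), the equivalence in \cite[Theorem 3.5]{W} is false without the Morse--Sard condition. By (2), the hypotheses of that theorem do not imply uniqueness of the limit.

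\section{Examples}\label{s:examples}

\begin{example}[Loss and data]
By \cite[Theorem 2.1]{W}, condition (P) holds for integrable labels if the inputs are Gaussian or have a bounded, compactly supported density. Theorem \ref{t:generic} then applies to the Huber and pseudo-Huber losses. It applies to the logistic loss with labels $\pm1$ even if the classes are separable, and to the square loss if the data are bounded. No regularity of the target function is needed.
\end{example}

\begin{example}[Initial condition]
Let $\mu$ be uniform on $[-1,1]\times S^d$ and $\lambda\in(0,1)$. By Theorem \ref{t:generic}, there is a density $\pi_0\geq(1-\lambda)\mu$ on the same set from which the risk converges to $\Risk^*$.
\end{example}

\begin{example}[Finite networks]
Fix $\eps,N_0>0$ and an integer $k\geq1$, and consider mean field networks of width $kn$ with parameters in $\overline\Theta$ and second moment at most $N_0$. If $n$ is large, then in every such network any $n$ neurons can be re-initialized, once and with zero outer weights, so that gradient flow reaches risk below $\Risk^*+\eps$. This is Proposition \ref{p:atoms} with $\lambda=1/k$.
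\end{example}

\section{Conclusion}\label{s:conclusion}

Mean field training of two-layer ReLU-networks minimizes the risk for generic initial conditions, but not for all omni-directional ones. We leave the following questions open.
\begin{itemize}
\item Does $\mathcal G$ always contain the uniform distribution on $[-1,1]\times S^d$? The initial measures in Theorem \ref{t:counter} are countable sums of atoms with rapidly decaying weights, and the construction uses this.
\item The directions in Proposition \ref{p:atoms} depend on $\P$ and are found non-constructively. Do random directions suffice?
\item Are there counterexamples for the square loss, or in low dimension? We have not optimized the bound $d\geq17$.
\end{itemize}

\appendix

\section{Proofs}\label{a:proofs}

For random parameters $X\sim\pi$ and $X'\sim\pi'$, consider
\begin{equation}\label{eq:bregman}
\begin{split}
\mathcal B(\pi',\pi)&=\int\big[\ell(f_{\pi'},y)-\ell(f_\pi,y)-\rho_\pi\,(f_{\pi'}-f_\pi)\big]\,\d\P\\
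&=\Risk(\pi')-\Risk(\pi)-\E\big[g_\pi(X')-g_\pi(X)\big].
\end{split}
\end{equation}
The integrand in the first line is non-negative by convexity.

\begin{proof}[Proof of Lemma \ref{l:stability}]
By \eqref{eq:basic} and (L), $\|\rho\|_{L^\infty}$ is bounded along both solutions in terms of $N_0$ and $T$. By \cite[Lemma A.2]{W}, their potentials therefore extend from $\overline\Theta$ to $\R^{d+2}$ with $L$-Lipschitz gradients, where $L=L(N_0,T)$. Thus \eqref{eq:bregman} gives
\[
\Risk(\pi_t')\geq\Risk(\pi_t)-\E[\dot X_t\cdot(X_t'-X_t)]-\tfrac L2\|X_t'-X_t\|^2.
\]
Exchanging the solutions and adding, we obtain $\frac{\d}{\d t}\|X_t-X_t'\|^2\leq2L\|X_t-X_t'\|^2$. The last claim follows from $|f_\pi-f_{\pi'}|\leq|\xi|\,(\|X\|+\|X'\|)\,\|X-X'\|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:slow}]
{\bf Step 1.} For every $\eps>0$ there is $C_\eps$ such that
\[
|g(\theta')-g(\theta)-\nabla g(\theta)\cdot(\theta'-\theta)|\leq\eps\,|\theta|\,|\theta'-\theta|+C_\eps|\theta'-\theta|^2
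\]
for all $\theta,\theta'\in\overline\Theta$ and $g=a\,h$ with $h\in\mathcal K(R_0)$. If $|\theta'-\theta|\leq r|\theta|$ for a small $r=r(\eps)$, this follows from homogeneity and the equicontinuity of the gradients. Otherwise every term on the left is $O(r^{-2}|\theta'-\theta|^2)$.

Choose $t_0\in I$ with $\|\dot X_{t_0}\|^2\leq e/(2\tau)$. For $t\in I$ we have $\|X_t-X_{t_0}\|^2\leq2\tau e$, so \eqref{eq:bregman} yields
\[
\mathcal B(\pi_t,\pi_{t_0})\leq e+e+\eps\sqrt{2\tau M}+2C_\eps\tau e.
\]
This is arbitrarily small if first $\eps$ and then $e_0$ are small.

{\bf Step 2.} It remains to show that $\mathcal B(\pi_j',\pi_j)\to0$ implies $\int|\rho_{\pi_j'}-\rho_{\pi_j}|\,|\xi|\,\d\P\to0$ for sequences with risk at most $R_0$, since this integral controls $\|h_{\pi_j'}-h_{\pi_j}\|_{C^1}$. The integrand in \eqref{eq:bregman} tends to zero in measure.

In case (a), $\partial_1\ell(\cdot,y)$ is bounded, monotone and continuous, hence uniformly continuous. Therefore $|\rho_{\pi'}-\rho_\pi|\geq\eps$ bounds that integrand below by a positive number depending only on $\eps$ and $y$. In case (b), such a bound holds on $\{|f_\pi|\leq\Lambda\}$ for each $\Lambda$, and $f_{\pi_j}$ is bounded in $L^p$. In both cases $\rho_{\pi_j'}-\rho_{\pi_j}\to0$ in measure. The functions $|\rho_\pi|\,|\xi|$ with $\Risk(\pi)\leq R_0$ are uniformly integrable, so Vitali's theorem applies.
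\end{proof}

\begin{proof}[Proof of Lemma \ref{l:action}]
By homogeneity we may take $|\theta(0)|=1$. Suppose that the claim fails for sequences $\tau\to\infty$ and $\eta\to0$. We have $|\dot\theta|\leq C|\theta|$ uniformly. By the compactness of $\mathcal K(R_0)$ and the Arzel\`a--Ascoli theorem, we obtain a potential $g=a\,h$ and a solution $\theta:\R\to\overline\Theta\setminus\{0\}$ of $\dot\theta=-\nabla g(\theta)$ with
\[
\int_\R|\dot\theta|^2\,\d t\leq K,\qquad\dot a(0)=-h(v(0))\neq0.
\]
Thus $g(\theta(t))$ is bounded and not constant, and so it is non-zero at some time $t_0$. Reversing time and the sign of $g$ if necessary, we assume that it is negative there. Since $\theta\cdot\nabla g=2g$,
\begin{equation}\label{eq:euler}
\frac{\d}{\d t}\frac{g}{|\theta|^2}=\frac{(\theta\cdot\nabla g)^2-|\theta|^2|\nabla g|^2}{|\theta|^4}\leq0,\qquad\frac{\d}{\d t}|\theta|^2=-4g.
\end{equation}
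Hence $g\leq-c'|\theta|^2$ after $t_0$ for some $c'>0$. Then $|\theta|$ grows exponentially and $g(\theta(t))\to-\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:atoms}]
{\bf Step 1. Constants.} All initial measures in question satisfy $N(\pi_0)\leq N_1:=N_0+1$, and hence $\Risk(\pi_0)\leq R_0$ for some $R_0=R_0(N_0)>0$. Let $C_0>0$ bound $|h|$ on $S^d$ for $h\in\mathcal K(R_0)$. Since finitely supported measures are dense, there is a network
\[
f^\dagger=\sum_{i=1}^mc_i\,\sigma(u_i^\dagger\cdot\xi),\qquad u_i^\dagger\in S^d,
\]
with risk at most $\Risk^*+\eps/2$. Set $c=\eps/(12+12\sum|c_i|)$ and fix $K>2mC_0R_0/(c\lambda)$. Take $\tau$ and $\eta\leq c$ from Lemma \ref{l:action}, and take $e_0$ from Lemma \ref{l:slow} with $M=K(2N_1+4\tau R_0)$. Put
\[
J=\lfloor n/m\rfloor,\qquad T=2\tau J,\qquad e=K\lambda/n.
\]
Let $n$ be so large that $J\geq n/(2m)$, $T\geq N_1/\eps$ and $e\leq e_0$. By \eqref{eq:basic}, $N(\pi_t)\leq M/e$ on $[0,T]$. Divide $[0,T]$ into intervals $I_1,\dots,I_J$ of length $2\tau$.

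{\bf Step 2. Choice of directions.} For any times $t_1,\dots,t_n\geq0$, define
\[
\Psi:(S^d)^n\to(S^d)^n,\qquad\Psi(u_1,\dots,u_n)=\big(u_1(t_1),\dots,u_n(t_n)\big),
\]
where $u_k(t)$ is the direction of the $k$-th added neuron in the flow starting at $\mu+\frac\lambda n\sum\delta_{(0,u_k)}$. This is well defined because $|v_k|^2=1+a_k^2$, and continuous by Lemma \ref{l:stability} because each added neuron has positive mass. Replacing every $t_k$ by $\alpha t_k$ with $\alpha\in[0,1]$ gives a homotopy to the identity. As $(S^d)^n$ is a closed connected orientable manifold, $\Psi$ has degree one and is surjective.

Since $mJ\leq n$, we can therefore choose $u_1,\dots,u_n$ so that, for all $i\leq m$ and $j\leq J$, some added neuron has direction $u_i^\dagger$ at the midpoint of $I_j$.

{\bf Step 3. Dissipation.} Suppose that $\Risk(\pi_T)\geq\Risk^*+\eps$. For $t\leq T$, convexity and \eqref{eq:basic} give
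\[
\frac\eps2\leq\int\rho_{\pi_t}(f_{\pi_t}-f^\dagger)\,\d\P=-\frac14\frac{\d}{\d t}N(\pi_t)-\sum_{i=1}^mc_i\,h_t(u_i^\dagger).
\]
Integrating and using $T\geq N_1/\eps$, we find that the average of $\max_i|h_t(u_i^\dagger)|$ over $[0,T]$ is at least $3c$. Hence at least $cJ/C_0$ of the intervals $I_j$ contain a time at which this maximum is at least $2c$.

On each of these intervals the risk decreases by at least $e$. Otherwise Lemma \ref{l:slow} applies, and $|h_t(u_i^\dagger)|\geq c$ at the midpoint for some $i$. The neuron with direction $u_i^\dagger$ at that time has mass $\lambda/n$ and $|\theta|\geq1$. By Lemma \ref{l:action}, it alone dissipates at least $K\lambda/n=e$, a contradiction. Summing over the intervals,
\[
R_0\geq\frac{cJ}{C_0}\cdot\frac{K\lambda}n\geq\frac{cK\lambda}{2mC_0}>R_0.
\]
This is impossible, so the proposition holds with $C=2\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:generic}]
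The set $\mathcal G_\eps$ of all $\pi_0$ such that $\Risk(\pi_t)<\Risk^*+\eps$ for some $t$ is open by Lemma \ref{l:stability}. Since the risk is non-increasing, $\mathcal G=\bigcap_k\mathcal G_{1/k}$.

The map $\nu\mapsto(1-\lambda)\mu+\lambda\nu$ is continuous from $\mathcal D$ to $\mathcal P_2(\overline\Theta)$, so the preimage of $\mathcal G_\eps$ is open. To see that it is dense, take $\nu\in\mathcal D$ and $\alpha\in(0,1)$. Proposition \ref{p:atoms} provides an empirical measure $\nu'$ on $\{0\}\times S^d$ such that
\[
(1-\lambda)\mu+\lambda\big[(1-\alpha)\nu+\alpha\nu'\big]\in\mathcal G_\eps.
\]
By openness, $\nu'$ may be replaced by a density. The bracket is then an element of $\mathcal D$ within distance $2\alpha$ of $\nu$. Baire's theorem proves (2). Letting $\lambda\to0$ shows that $\mathcal G$ is dense, which proves (1).
\end{proof}

\section{The Morse--Sard Property and Uniqueness of the Limit}\label{a:sard}

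We now prove Theorem \ref{t:counter}. Let $d\geq17$ and $r=d-6$, so that $r>(d+4)/2$. On $S^d$ we use the coordinates
\[
u=(\cos\varphi\;\omega,\ \sin\varphi),\qquad\omega=\Big(\omega_1,\sqrt{1-\omega_1^2}\;\omega'\Big)\in S^{d-1},\qquad\omega'\in S^{d-2}.
\]
The south pole is $\varphi=-\pi/2$. The derivative $\partial_{\omega_1}$ is taken at fixed $\varphi$ and $\omega'$.

\subsection{Prescribing the potential}
The linear part of the Huber loss lets us add an almost arbitrary fixed function to $h_\pi$.

\begin{lemma}\label{l:data}
Let $V\in C^r(S^d)$ vanish near the south pole, and let $V(v)-V(-v)$ be linear. Let $q\in C_c^\infty(\R^d)$ be a probability density, $u_\circ\in S^d$ and $N_1>0$. Then there are $Z>0$ and a data distribution satisfying (P), (L), (B) for the Huber loss such that
\begin{equation}\label{eq:model}
Z\,h_\pi(v)=V(v)+\int\big(f_\pi(x)-u_\circ\cdot\xi\big)\,\sigma(v\cdot\xi)\,q(x)\,\d x
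\end{equation}
whenever $N(\pi)\leq N_1$ and $|f_\pi-u_\circ\cdot\xi|\leq1$ on $\spt q$.
\end{lemma}

\begin{proof}
The integral operator with kernel $|u\cdot\hat\xi|$ on $S^d$ multiplies spherical harmonics of even degree $j$ by non-zero numbers of size comparable to $(1+j)^{-(d+3)/2}$ \cite[Appendix D]{B}. Hence there is an even function $\varrho$ in the Sobolev space $H^{r-(d+3)/2}(S^d)$ such that the two sides of
\[
V(v)=\int_{S^d\cap\{\hat\xi_{d+1}>0\}}\varrho(\hat\xi)\,\sigma(v\cdot\hat\xi)\,\d\hat\xi
\]
have the same even part. Their difference is then linear. Its gradient vanishes at the south pole, so the identity holds.

Identify the upper hemisphere with $\R^d$ by $\hat\xi=\xi/|\xi|$. Let $Z\,\P$ be the sum of the measure $q\,\d x$ with labels $y=u_\circ\cdot\xi$ and the measure $|\xi|^{-1}|\varrho|\,\d\hat\xi$ with labels $y=-(N_1+1)\,|\xi|\operatorname{sign}\varrho$, where $Z$ is the total mass. Since $|f_\pi|\leq N_1|\xi|$, we have $\rho_\pi=\operatorname{sign}\varrho$ on the second part. This gives \eqref{eq:model}.

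The first moments are finite because $\varrho\in L^1$. As $r-(d+3)/2>1/2$, the trace theorem bounds the integral of $|\varrho|$ over great hyperspheres uniformly. The region between two hemispheres is swept out by such hyperspheres, so the integral of $|\varrho|$ over it is at most a constant times their angle. The first part of $\P$ has a bounded density on the sphere. This proves (P).

A bounded function which is orthogonal to all $\sigma(v\cdot\xi)$ integrates to zero over all half-spaces, by differentiation in $b$, and therefore vanishes. This is the density statement in (B). The rest of (B) and (L) follows from $|y|\leq C|\xi|$.
\end{proof}

Up to rescaling time, it thus suffices to study \eqref{eq:model} with $Z=1$.

\subsection{A critical arc}
We use Whitney's example \cite{Wh}: \emph{for $m\geq2$ there are a function in $C^{m-1}(\R^m)$ and a continuous arc on which its derivatives of orders $1,\dots,m-1$ vanish, and along which it is non-decreasing and not constant.} (The arc runs through $2^m$ disjoint subcubes of a cube, each of almost half the side length, and this pattern is iterated. The function is constant on the connecting pieces and increases by $2^{-mj}$ across each cube of generation $j$. It is extended from the arc with vanishing derivatives by Whitney's extension theorem.)

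Let $Y=\operatorname{span}(e_1,e_5,\dots,e_d)$. Place the example with $m=d-5$ in a small chart of the sphere $S^{d-2}\cap Y$. Extend it constantly in the normal directions, rescale its values, cut it off and make it odd. We obtain an odd $F_0\in C^r(S^{d-2})$ and an arc $\gamma_0\subset Y$ along which $F_0$ increases from $-0.95$ to $1/2$, with $|\nabla F_0|\leq C\dist(\cdot,\gamma_0)^3$. Let $G:S^{d-2}\to[-1,1]$ be smooth and odd, with $G=1$ near $\gamma_0$.

Choose smooth odd functions $\alpha,\Lambda$ on $\R$ such that
\begin{itemize}
\item $|\alpha|\leq0.01$, $0\leq\alpha'\leq1$, and $\alpha(t)=t$ near $0$;
\item $0\leq\Lambda'\leq3/2$, $\Lambda(t)=t$ on $[0,1/2]$, and $\Lambda=1$ on $[0.9,\infty)$.
\end{itemize}
Define
\[
F(\omega)=\Lambda\big(\omega_1-\alpha(\omega_1-F_0(\omega'))\big).
\]
Then $F\in C^r(S^{d-1})$ is odd, $F=\pm1$ where $\pm\omega_1\geq0.91$, and $0\leq\partial_{\omega_1}F\leq3/2$.

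Let $\gamma:[0,1]\to S^{d-1}\cap Y$ run along a meridian from $-e_1$ to $(\omega_1,\omega')=(-0.95,\gamma_0(0))$, and then along $(\omega_1,\omega')=(F_0(\gamma_0),\gamma_0)$. Near the first piece $F=-1$, and near the second $F=\Lambda(F_0(\omega'))$. Therefore
\begin{equation}\label{eq:arc}
|\nabla F|\leq C\dist(\cdot,\gamma)^3,\qquad(1-F^2)\,G=1-F^2\quad\text{near }\gamma.
\end{equation}
Moreover, $F\circ\gamma$ is non-decreasing from $-1$ to $1/2$, and equals $\gamma\cdot e_1$ where it is non-negative.

\subsection{The fixed potential}
{\bf Profiles in latitude.} We choose $-\pi/2<\varphi_0<\varphi_*<0$ with $\tan\varphi_0<-\sqrt d$, and a smooth function $\kappa$ on $[-\pi/2,\pi/2]$, with the following properties. Here and below, $l=\varphi-\varphi_0$.
\begin{itemize}
\item $\kappa(\varphi)+\kappa(-\varphi)=2\cos\varphi$, and $\kappa\leq1.1\cos\varphi$ for $\varphi\leq0$.
\item $\kappa=0$ for $l\leq0$, and $\kappa=e^{-1/l}$ for small $l>0$.
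\item $\kappa'>0$ on $(\varphi_0,\varphi_*)$, and $\kappa'<0$ on $(\varphi_*,\pi/2]$.
\end{itemize}
To obtain $\kappa$, start from $\cos\varphi\,(1-\frac1{10}\sin\varphi)$, lower it near $-\pi/2$ while keeping its slope below $3/2$, and make the compensating change near $\pi/2$.

Fix $\varphi_1\in(\varphi_0,\varphi_*)$ and $\psi\in C_c^\infty((\varphi_0,0))$ with $\psi'(\varphi_1)<0<\psi'(\varphi_*)$. Set
\[
S(\varphi,\vartheta)=\vartheta\,\kappa'(\varphi)+(1-\vartheta^2)\,\psi'(\varphi).
\]
After multiplying $\psi$ by a small constant, we have $|\psi|\leq\kappa/20$, and there are $\varphi_2\in(\varphi_*,0)$ and $c_0\in(0,1/2)$ such that
\begin{equation}\label{eq:barrier}
S(\cdot,\tfrac12)>0\text{ on }(\varphi_0,\varphi_2],\qquad S(\varphi_2,\cdot)>0\text{ on }[-1,\tfrac12],\qquad S(\varphi_1,\cdot)<0\text{ on }[-1,c_0].
\end{equation}
For the middle inequality, take $\varphi_2$ so close to $\varphi_*$ that $S(\varphi_2,\cdot)$ is concave, and check the two endpoints.

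Let $\delta>0$ be small in terms of the choices made so far. Take a cut-off $\iota\in C_c^\infty((\varphi_0+2\delta,0))$ with values in $[0,1]$ and $|\iota'|\leq2/\delta$. We require $\iota=1$ on an interval which starts at $\varphi_0+3\delta$ and contains $\varphi_2$ and $\spt\psi$. Define
\[
V_0=\kappa\,\big[(1-\iota)\,\omega_1+\iota F\big]+\psi\,(1-F^2)\,G\quad\text{for }\varphi\leq0,\qquad V_0(u)=V_0(-u)+2w_1\quad\text{for }\varphi\geq0.
\]
Both formulas give $\kappa\omega_1$ near the equator. So $V_0\in C^r(S^d)$, and $V_0$ is odd in $\omega$. For $\varphi\leq0$,
\begin{equation}\label{eq:monotone}
0\leq\partial_{\omega_1}V_0\leq1.65\,\kappa\leq1.9\cos\varphi.
\end{equation}
It follows that $\partial_{\omega_1}V_0\geq0.1\cos\varphi$ for $\varphi\geq0$. Also $V_0=\pm\kappa$ at $\omega=\pm e_1$, and $V_0=2w_1$ near the north pole. Hence
\begin{equation}\label{eq:regular}
V_0\text{ has no critical points in }\{\varphi\geq0\}\cup\{0<l\leq2\delta\}.
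\end{equation}

{\bf The density $q$.} Since $|\tan(\varphi_0+\delta)|>\sqrt d$, there is a smooth radial $q\geq0$ with $\int\xi\xi^Tq\,\d x=\mathrm{Id}$ which is positive exactly on the open ball of this radius. Neurons with direction in the cap $D=\{l\leq\delta\}$ vanish on $\spt q$, so they have no influence on \eqref{eq:model}. Neurons with direction in $-D$ are affine on $\spt q$. The function
\[
H(v)=\int\xi\,\sigma(v\cdot\xi)\,q\,\d x
\]
is smooth on $S^d$, being a spherical convolution with a smooth density. It vanishes on $D$ and equals $v$ on $-D$. By symmetry, $p\cdot H(u)=\chi(\varphi)\,p\cdot\omega$ for $p\in\R^d\times\{0\}$, where
\[
\chi(\varphi)=\int x_1\,\sigma(x_1\cos\varphi+\sin\varphi)\,q\,\d x>0\qquad\text{for }\varphi_0+\delta<\varphi\leq0.
\]

{\bf A saddle for the heavy neuron.} Let $u_\circ\in-D$ be the point whose antipode has $l=\delta/2$ and $\omega=-e_2$. Then $V_0(u_\circ)=0$ and $\nabla V_0(u_\circ)=k_0e_1$ with $0<k_0<2$. Let
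\[
E=\operatorname{span}(u_\circ,e_4)\oplus Y,
\]
a subspace of codimension two in $\R^{d+1}$. Write $\bar v$ for the projection of $v$ onto $E$, and $z=(z_1,z_2)$ for orthonormal coordinates on $E^\perp$. Put $Q(v)=(z_1^2-z_2^2)/|\bar v|$.

Let $B\subset S^d$ be a ball of small radius $\eps_1$ about $u_\circ$, so that $-B\subset\{\delta/4<l<\delta,\ |\omega_1|<c_0/4\}$. We make two changes to $V_0$ in $B$ and copy them evenly to $-B$. This preserves the identity $V(v)-V(-v)=2w_1$.

First, use a cut-off to replace $V_0$ by $k_0w_1+Q$ on the ball of half the radius. The result $V_1$ satisfies $\nabla V_1=k_0e_1+O(\eps_1)$ on $B$.

Second, let $\eps_2\ll\eps_1$. Multiply $u_\circ\cdot\bar v-|\bar v|-k_0w_1$ by a logarithmic cut-off in the angle between $\bar v$ and $u_\circ$, which equals one near angle zero and vanishes beyond angle $\eps_2$. The product $U$ is $O(\eps_2)$ on the unit sphere, and the distance of $\nabla U$ from the segment $[-k_0,0]\,e_1$ tends to zero uniformly with $\eps_2$. Fix a cut-off $\Phi_1$ on $\R^2$, independent of $\eps_2$, which equals one near the origin and is supported within distance $\eps_1/10$ of it. On $B$, set
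\[
V=V_1+\Phi_1(z/|\bar v|)\,(U+W)(\bar v).
\]
Here $W$ is a smooth one-homogeneous function on $E$, supported within angle $\eps_2$ of $u_\circ$ and small in $C^1$, which will be chosen later. In a neighborhood of $u_\circ$ which does not depend on $W$,
\begin{equation}\label{eq:germ}
V=u_\circ\cdot v-|\bar v|+W(\bar v)+Q.
\end{equation}

Let $\Sigma$ be the set of unit vectors in $E$ at angle at most $\eps_2$ from $u_\circ$. If $\eps_1$, then $\eps_2$, and then $W$ and $\beta\in E$ are small enough, the function $h=V+\beta\cdot H$ has the following property:
\begin{equation}\label{eq:saddle}
\text{its critical points in $B\cup-B$ lie in $\Sigma$, and near $\Sigma$ the function $h-Q$ depends only on $\bar v$.}
\end{equation}
Indeed, $\nabla V$ is close to the segment $[0,k_0]\,e_1$ on $B$, and $e_1$ is almost tangent there. As $h(-u)=V(u)-2w_1$ for $u\in B$ and $k_0<2$, there are no critical points in $-B$. There are none in $B$ outside the support of the second change either, since there $\nabla h$ is close to $k_0e_1$. On that support we have $|h|<1$ and $|\nabla_zh|\geq|z|$, because $|\nabla_zQ|\geq2|z|$, $|\nabla\Phi_1(z)|\leq C|z|$, and $U+W$ is small. A critical point satisfies $\nabla h=h\,u$, which forces $z=0$.

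\subsection{Passive neurons}
Given a \emph{control} $\beta:[0,\infty)\to E$, a \emph{passive trajectory} is a solution in $\Theta$ of $\dot\theta=-\nabla(a\,h_t)$ with $h_t=V+\beta(t)\cdot H$. We call it \emph{absorbed} if $\limsup_{t\to\infty}l(t)\leq0$. An absorbed trajectory eventually stays in $\{l<\delta/4\}$, where $h_t=\kappa\omega_1$ regardless of $W$ and $\beta$.

In the next two lemmas $\eta>0$ is sufficiently small. The threshold does not depend on the small function $W$.

\begin{lemma}\label{l:rest}
Let $\beta$ be $C^1$ with $\int_0^\infty|\dot\beta|\,\d t<\infty$ and $|\beta(\infty)-\eta e_1|\leq4\eta^2$. For almost every initial point, the passive trajectory is either absorbed or satisfies, for one choice of sign and all large times,
\begin{equation}\label{eq:ready}
\pm s>1,\qquad\varphi_1<\varphi<\varphi_2,\qquad|\omega\pm e_1|<\eta^{3/4}.
\end{equation}
\end{lemma}

\begin{proof}
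{\bf Step 1. Critical points of $h_\infty$.} In the band $\{l\geq2\delta,\ \varphi\leq0\}$, \eqref{eq:monotone} shows that the derivative of $h_\infty$ in the unit direction of increasing $\omega_1$ is at least $\eta\chi\sqrt{1-\omega_1^2}-C\eta^2$. Critical points in the band therefore have $\omega=\mp e_1+O(\eta)$, and then $\kappa'(\varphi)=O(\eta)$. They lie in two small sets around $(\varphi_*,\mp e_1)$, on which $\mp h_\infty\geq\kappa(\varphi_*)/2$. By \eqref{eq:regular}, \eqref{eq:saddle} and the vanishing of $H$ on $D$, all other critical points lie in $\{l\leq0\}$ or in $\Sigma$.

{\bf Step 2. Regular accumulation points.} By \eqref{eq:us},
\[
\frac{\d}{\d t}\big[\tanh(s)\,h_t(u)\big]=-\frac{h_t^2}{\cosh^2s}-\tanh^2(s)\,|\nabla^Sh_t|^2+O(|\dot\beta|).
\]
The two negative terms are integrable and uniformly continuous in time, so they tend to zero. Suppose that $u(t)$ accumulates at a regular point of $h_\infty$. At late times at which $u$ is in a small ball about this point, $s$ and $\dot s$ are then $o(1)$. Moreover $\ddot s=\tanh(s)\,|\nabla^Sh_t|^2-\dot\beta\cdot H$, so
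\[
|s|''\geq c\,|s|-C|\dot\beta|
\]
there in the sense of distributions. Hence $\int|s|\,\d t=o(1)$ over any late time interval spent in the ball. Since $|\dot u|\leq C|s|$, the trajectory eventually stays in the ball. Thus $s\to0$ and $\int_0^\infty|s|\,\d t<\infty$.

Such trajectories start in a null set. Otherwise, by Egorov's theorem, there is a set of positive measure in $S^d\times\R$ on which $\int|s|\,\d t$ is bounded and $s\to0$ uniformly. The volume of its image under the flow tends to zero. But the divergence of \eqref{eq:us} is $O(|s|)$, so the Jacobian is bounded below on this set, a contradiction.

{\bf Step 3. Critical accumulation points.} For all remaining trajectories, the accumulation points of $u(t)$ form a connected set of critical points. This set lies in one of the four sets from Step 1. The first two lead to \eqref{eq:ready}, since $\dot s=-h_t$, and the third means absorption.

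Suppose that $u(t)$ approaches $\Sigma$. By \eqref{eq:saddle}, eventually
\[
\dot z_1=-2az_1/|\bar v|,\qquad\dot z_2=2az_2/|\bar v|,
\]
so $z_1z_2$ is constant, while $z/|v|\to0$. If $a$ vanishes at arbitrarily late times, then $|v|$ has the same value at all those times, and $z_1z_2=0$. If $a>0$ eventually, then $|z_2|/|v|$ is non-decreasing, because $\frac{\d}{\d t}|v|=-a\,h_t(u)$ and $|h_t(u)|<1$. So $z_2=0$. Likewise $z_1=0$ if $a<0$ eventually. In every case the trajectory lies in the null set $\{z_1z_2=0\}$ at some integer time, and hence starts in a null set.
\end{proof}

Fix a smooth path $\gamma_\eta:[0,1]\to S^{d-1}\cap Y$ with $\gamma_\eta(0)=-e_1$ and $|\gamma_\eta-\gamma|\leq\eta$.

\begin{lemma}\label{l:drag}
Let $T<T_1<T_2-1/\eta$ with $T_1-T\geq(T_2-T_1)/\eta$. Let $\lambda:[T,T_2]\to[0,1]$ be smooth and non-decreasing, with $\lambda=0$ on $[T,T_1]$ and $\lambda=1$ on $[T_2-1/\eta,T_2]$. Assume that $p(t)=\gamma_\eta(\lambda(t))$ and the control satisfy
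\[
|\dot p|\leq\eta^2\quad\text{and}\quad|\beta+\eta p|\leq4\eta^2\quad\text{on }[T,T_2],\qquad|\beta|\leq2\eta\quad\text{on }[T,\infty).
\]
Then every passive trajectory which satisfies \eqref{eq:ready} at time $T$ is absorbed.
\end{lemma}

\begin{proof}
The functions $V_0$ and $p\cdot H$ are odd in $\omega$. The substitution $(\omega,s)\mapsto(-\omega,-s)$ therefore exchanges the two cases in \eqref{eq:ready} and preserves all estimates below. We take the upper sign and write $\vartheta(t)=F(\gamma(\lambda(t)))$.

{\bf Step 1. Following the arc.} We consider times in $[T,T_2]$ before $l$ first reaches $3\delta$. As long as $s\geq1$, $\varphi\leq\varphi_2$ and $|\omega-p|\leq\eta^{3/4}$, \eqref{eq:arc} gives
\[
\nabla_\omega h_t=-\eta\,\chi(\varphi)\,\nabla_\omega(p\cdot\omega)+O(\eta^2),\qquad\partial_\varphi h_t=S(\varphi,\vartheta)+O(\eta).
\]
We check that none of the three conditions can fail first. If $|\omega-p|=\eta^{3/4}$, then $\frac{\d}{\d t}|\omega-p|\leq-c\eta^{7/4}+C\eta^2<0$. By \eqref{eq:barrier}, $\varphi$ cannot reach $\varphi_2$, and it cannot reach $\varphi_1$ while $\vartheta\leq c_0$. On $[T,T_1]$ we thus have $\dot s=\kappa+O(\eta)\geq c$, so that $s(T_1)\geq1+c\,(T_2-T_1)/\eta$. Since $|\dot s|\leq C$, we have $s\geq2$ from $T_1$ on.

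On $[T_2-1/\eta,T_2]$ we have $\vartheta=1/2$, and so $\dot\varphi\leq-c$ by \eqref{eq:barrier}. Hence $l$ reaches $3\delta$ before $T_2$. At that time $\vartheta\geq c_0$, and consequently $s\geq2$ and $\omega_1,F(\omega)\geq3c_0/4$.

{\bf Step 2. Sliding to the cap.} Consider the region where $0<l\leq3\delta$, $s\geq1$ and $\omega_1,F(\omega)\geq c_0/2$. It does not meet $-B$. In it we have $\psi=0$, $\kappa'=\kappa/l^2$ and $|\iota'|\leq6/l$. The term $\beta\cdot H$ vanishes for $l\leq\delta$, and for $l\geq\delta$ it is negligible compared to $\kappa$ when $\eta$ is small. For small $\delta$, it follows that
\[
\partial_\varphi h_t\geq\frac{c_0\,\kappa}{4\,l^2},\qquad|h_t|+|\nabla_\omega h_t|\leq C_1\kappa,
\]
with $C_1$ independent of $\delta$. Thus $l$ decreases, and $|\d\omega/\d l|+|\d s/\d l|\leq C_2l^2$ with $C_2$ independent of $\delta$. The total change of $\omega$ and $s$ is at most $9C_2\delta^3$. As $\delta$ was chosen small, the trajectory never leaves the region, and $l\to0$.
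\end{proof}

\subsection{The heavy neuron}
Let $\eta_1\geq\eta_2\geq\dots$ be small positive numbers. Choose $\eta_1^2>\zeta_0>\zeta_1>\dots$ with $\zeta_k\to0$ and $\zeta_k<\eta_k^2$. Choose a smooth curve $P:(0,2\zeta_0)\to Y$ which equals $\eta_1e_1$ for $\zeta\geq\zeta_1$ and equals $\eta_ke_1$ near each $\zeta_k$, $k\geq1$. As $\zeta$ decreases from $\zeta_k$ to $\zeta_{k+1}$, we let $P$ do the following, in this order:
\begin{enumerate}[label=(\roman*)]
\item rest at $\eta_ke_1$;
\item run through $-\eta_k\gamma_{\eta_k}$;
\item rest at the endpoint;
\item move to $\eta_{k+1}e_1$, keeping $|P|\leq\eta_k$.
\end{enumerate}
The curve
\[
\Gamma(\zeta)=\sqrt{1-|P(\zeta)|^2-\zeta^2}\;u_\circ+P(\zeta)+\zeta e_4
\]
lies in the unit sphere of $E$, within the region where \eqref{eq:germ} holds. Let $\Phi_0$ be a cut-off on this sphere which is supported in $\Sigma$ and equals one near $\Gamma$. For a \emph{speed} $\nu\in C_c^\infty((0,2\zeta_0))$ with $\nu\geq0$, define
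\[
W(u)=\Phi_0(u)\,\big[I(\zeta)+\nu(\zeta)\,\Gamma'(\zeta)\cdot(u-\Gamma(\zeta))\big],\qquad\zeta=u\cdot e_4,\qquad I(\zeta)=\int_0^\zeta\nu\,|\Gamma'|^2.
\]
This function is smooth and depends linearly on $\nu$. Along $\Gamma$ it satisfies $W=I$ and $\nabla^SW=\nu\,\Gamma'$.

Consider a single neuron $\theta_0=\sqrt A\,(1,\Gamma(\zeta))$ of mass one. Its potential \eqref{eq:model} is $V+\beta\cdot H$ with
\[
\beta=A\,\Gamma(\zeta)-u_\circ\in E.
\]
By \eqref{eq:germ}, this potential has value $A-1+I$ and tangential gradient $\nu\,\Gamma'$ at $\Gamma(\zeta)$. Hence the neuron follows the gradient flow if
\begin{equation}\label{eq:driver}
\dot\zeta=-\nu(\zeta),\qquad\dot A=-2A\,\big(A-1+I(\zeta)\big),\qquad\zeta(0)=\zeta_0,\quad A(0)=1.
\end{equation}
We always keep $I<\eta_1^2$, so that $|A-1|\leq\eta_1^2$ and $|\beta|\leq2\eta_1$.

\begin{lemma}\label{l:dense}
There is a series of speeds whose sum $\nu$ is smooth and positive on $(0,\zeta_0]$, such that the corresponding $W$ is smooth and as small as we wish in $C^1$, and such that for the control given by \eqref{eq:driver} the initial points of absorbed trajectories are dense in $\Theta$.
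\end{lemma}

\begin{proof}
Let $O_1,O_2,\dots$ be a basis of non-empty open subsets of $\Theta$. We construct partial sums $\nu_k$ which are positive on $(\zeta_k,\zeta_0]$ and vanish on $(0,\zeta_k]$, starting from any sufficiently small $\nu_1$ of this kind.

For the speed $\nu_k$ we have $\zeta(t)\downarrow\zeta_k$ and $I(\zeta(t))\downarrow0$. The quantity $A-1+I$ has derivative $-2A\,(A-1+I)+\frac{\d}{\d t}I$. It is therefore integrable and tends to zero. So $A\to1$, the control has finite variation, and Lemma \ref{l:rest} applies with $\eta=\eta_k$. Choose a trajectory starting in $O_k$ which is absorbed or eventually satisfies \eqref{eq:ready}. Choose $T$ so large that $P=\eta_ke_1$ near $[\zeta_k,\zeta(T)]$ and
\[
\zeta,\ I,\ |A-1|<\eta_k^2\quad\text{at time }T.
\]
In the second case we also require \eqref{eq:ready} at time $T$.

Fix $\zeta'<\zeta_k$ in the interior of stage (i). Let $\hat\nu$ and $\check\nu$ be speeds which are positive exactly on $(\zeta_{k+1},\zeta')$ and on $(\zeta_{k+1},\zeta_0)$, respectively. Set
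\[
\nu_{k+1}=\nu_k+\eps\,\hat\nu+\eps'\,\check\nu,\qquad0<\eps'\leq\eps.
\]
For small $\eps$, the conditions at time $T$ persist. By \eqref{eq:driver}, the bounds on $\zeta$, $I$ and $|A-1|$ then hold at all later times, which gives $|\beta-P(\zeta)|\leq4\eta_k^2$. Let $[T_1,T_2]$ be the time interval spent in stages (ii) and (iii). For small $\eps$, these stages are as slow as Lemma \ref{l:drag} requires. For fixed $\eps$, the duration $T_2-T_1$ stays bounded as $\eps'\to0$, whereas $T_1\to\infty$. So the hypotheses of Lemma \ref{l:drag} on the control hold for small $\eps'$, and in the second case our trajectory is absorbed for the speed $\nu_{k+1}$.

The existence of an absorbed trajectory starting in $O_k$ survives all sufficiently small further changes of $\nu$ and $W$ in $C^2$. To see this, keep its position at a time after which it stays in $\{l<\delta/4\}$, and solve backwards. Its future is unchanged, and its initial point moves only slightly. This also covers the first case. We choose all later increments small enough to respect these restrictions, and make the $k$-th increments of $\nu$ and $W$ smaller than $2^{-k}$ in $C^k$. The limit has the stated properties.
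\end{proof}

Fix this $\nu$, and with it $V$. We call \eqref{eq:driver} the \emph{reference solution}. It satisfies $\zeta\to0$, $A\to1$ and $\beta-P(\zeta)\to0$.

\subsection{Proof of Theorem \ref{t:counter}}
{\bf Step 1. Giving mass to passive neurons.} We construct solutions $\mathcal S_k$ of the particle system for \eqref{eq:model}, with neurons $\theta_0,\dots,\theta_k$ of masses $m_0=1,m_1,\dots,m_k$, and increasing times $t_k\to\infty$, such that
\begin{itemize}
\item $\theta_j(0)\in O_j$ for $1\leq j\leq k$;
\item for $t\geq t_k$, the neuron $\theta_0$ follows the reference solution, and the others follow absorbed trajectories within $\{l<\delta/4\}$.
\end{itemize}
Let $\mathcal S_0$ be the reference solution and $t_0=0$. After time $t_{k-1}$, the potential of $\mathcal S_{k-1}$ is the reference potential. Flow maps are homeomorphisms of $\Theta$, so by Lemma \ref{l:dense} there is an absorbed trajectory $\theta_k$ of the potential of $\mathcal S_{k-1}$ which starts in $O_k$. Choose $t_k\geq t_{k-1}+1$ after which it stays in $\{l<\delta/4\}$.

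Now give $\theta_k$ a mass $m_k>0$. Keep all trajectories for $t\geq t_k$, where $\theta_k$ has no influence on the potential, and solve the particle system backwards on $[0,t_k]$. As $m_k\to0$, the resulting change of the trajectories tends to zero uniformly. This defines $\mathcal S_k$.

Choose the masses so small that these changes are summable with small sum, that the limiting initial points remain in the sets $O_j$, and that $\sum_{j\geq1}m_j(1+\sup_t|\theta_j|^2)$ is small. Each trajectory then converges uniformly on $[0,\infty)$ as $k\to\infty$. By dominated convergence, the limits $\theta_j$ solve the system with infinitely many neurons. For $j\geq1$ they are absorbed. The neuron $\theta_0$ is asymptotic to the reference solution, because step $k$ changes nothing after time $t_k$. Consequently
\begin{equation}\label{eq:limit}
h_t-\big(V+P(\zeta(t))\cdot H\big)\to0\quad\text{in }C^1(S^d).
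\end{equation}

The second moments are bounded, and $|f-u_\circ\cdot\xi|\leq1$ on $\spt q$ at all times because $\eta_1$ and the changes are small. Apply Lemma \ref{l:data}, and let $M=\sum m_j$. By homogeneity,
\[
\pi_t=\sum_{j\geq0}\frac{m_j}M\,\delta_{\sqrt M\,\theta_j(t/Z)}
\]
is the gradient flow of the resulting risk, and $\spt\pi_0=\overline\Theta$.

{\bf Step 2. The risk is not minimized.} The Huber loss satisfies
\[
\ell(f+t,y)\leq\ell(f,y)+t\,\partial_1\ell(f,y)+\min\{t^2,2|t|\}.
\]
Comparing with the networks $f_\pi\pm\eps\,\sigma(u\cdot\xi)$ gives $\Risk^*\leq\Risk(\pi)-\eps\,|h_\pi(u)|+o(\eps)$, uniformly in $\pi$. At the point $u=(\varphi_*,e_1)$, the potential stays away from zero for large times by \eqref{eq:limit}. Hence $\lim\Risk(\pi_t)>\Risk^*$.

{\bf Step 3. Property (1).} Take $\eta_k\to0$. Then $\theta_0(t)\to(1,u_\circ)$, and $h_{\pi_t}\to V/Z\neq0$ in $C^1$. Every other neuron eventually follows the autonomous gradient flow of $g=a\,|v|\,\kappa(\varphi)\,\omega_1$, with $g/|\theta|^2\to0$. By \eqref{eq:euler}, $g\geq0$ along this part of the trajectory, so $|\theta|$ is non-increasing. Also $|v|$ is bounded below, by the conservation of $|v|^2-a^2$.

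On $\{l<\delta\}$, the function $g$ is smooth and definable in the o-minimal structure $\R_{\mathrm{an},\exp}$ \cite{DMM}. Gradient trajectories of a definable $C^1$ function which stay in a compact subset of its domain have finite length \cite[Theorem 2]{K}. So every $\theta_j(t)$ converges. By dominated convergence, $\pi_t$ converges in $2$-Wasserstein distance.

{\bf Step 4. Property (2).} Take $\eta_k=\eta$ for all $k$. Before choosing $\nu$, replace $F_0$ in the definition of $V$ by a smooth odd function, so close to it that $V$ changes by at most $\eta^2$ in $C^1$. Keep the same path $\gamma$. The function $V$ is unchanged on $D\cup-D$, and elsewhere the change is covered by the error terms in the proofs of Lemmas \ref{l:rest} and \ref{l:drag}. Hence the construction and Steps 1 and 2 apply as before.

By \eqref{eq:limit}, every limit point of $Zh_{\pi_t}$ has the form $V+\beta\cdot H$ and is now $C^\infty$ on $S^d$. The Morse--Sard condition follows from Sard's theorem. Both $\beta=\eta e_1$ and $\beta=-\eta\gamma_\eta(1)$ occur, and they give different potentials.\qed

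\end{document}
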